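\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\sg}{\sigma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Sharp thresholds in random geometric complexes]{Sharp thresholds for isolated faces and connectivity in random \v{C}ech and Vietoris-Rips complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

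\begin{abstract}
We consider the $k$-faces of the \v{C}ech and Vietoris-Rips complexes on a Poisson process in the $d$-dimensional torus, joined through $(k+1)$-faces (up) or through $(k-1)$-faces (down). Iyer and Yogeshwaran found the first-order threshold for the vanishing of isolated faces and conjectured that it is also the first-order threshold for connectivity. We prove the conjecture for all four models and all $k\ge1$, $d\ge2$, and show that both transitions have a bounded window and a Gumbel limit. In three of the models, and in part of the fourth, isolated faces are the only obstruction to connectivity inside the window, and their number is asymptotically Poisson. We compute the $\log\log n$ term in many cases. We also show that the Vietoris-Rips complex acquires the homotopy type of the torus at a threshold given by the least volume of a body of constant width.
\end{abstract}
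\maketitle

\noindent\textit{Key words and phrases.} Random geometric complexes, connectivity, maximal faces, Poisson convergence, bodies of constant width.

\section{Introduction}

Let $\cP_n$ be a Poisson process of intensity $n$ on the flat torus $\T^d=\R^d/\mathbb Z^d$, $d\ge2$, and let $\theta_d$ be the volume of the unit ball. Join two points when their distance is at most $2r_n$. Penrose \cite{Pen97} showed that if $n2^d\theta_dr_n^d=\log n+\alpha$, then with high probability (whp) this graph consists of one large component and some isolated points, whose number is asymptotically Poisson with mean $e^{-\alpha}$. This article is about the corresponding statement for faces of higher dimension. Its first two theorems are in Section \ref{sec:preview}. Definitions and two further theorems are in Section \ref{sec:main}, and all proofs are in Section \ref{sec:proofs}.

\subsection{Up, down connectivity and related literature}

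Fix $k\ge1$ and a complex, either \v{C}ech ($p=\cC$) or Vietoris-Rips ($p=\cR$). Two $k$-faces are up-adjacent ($q=\cU$) if their union is a $(k+1)$-face, and down-adjacent ($q=\cD$) if they share a $(k-1)$-face. Let $G=G_k^{p,q}(\cP_n,r_n)$ be the resulting graph and $J$ its number of isolated vertices. Put $\la=nr_n^d$.

Iyer and Yogeshwaran \cite[Theorem 1.1]{IY} proved that $\pr(J=0)$ passes from $0$ to $1$ between $m\la=(1-\ep)\log n$ and $m\la=(1+\ep)\log n$, for a geometric constant $m=m_k^{p,q}$. They excluded components of any fixed order above this threshold, and conjectured that $G$ is then connected. On a finer scale they studied $\E J$ for $k=1$, and proved a Poisson limit for $(p,q)=(\cR,\cU)$ with $k\le d$. All references to their paper follow the arXiv version.

Bobrowski \cite{Bob} later found the sharp threshold beyond which the homology of the \v{C}ech complex stops changing; see also \cite{BSY}. The obstructions there are Morse critical faces, which are isolated when they first appear. That work does not treat the connectivity of $G$. Critical points for multiply covered regions, which are closely related to $G^{\cC,q}_k$, are counted in \cite{RB}. The case $k=1$, $q=\cD$ concerns two-point clusters of the geometric graph. Their mean and Poisson approximation are known in Euclidean domains from Penrose and Yang \cite{PY}.

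For the topology of the Vietoris-Rips complex, Kahle \cite{Kah} and M\"uller and Stehl\'ik \cite{MS} showed that $\la\ge C\log n$ suffices to recover the underlying Euclidean domain, first in bounded degree and then up to homotopy equivalence. They did not determine the best constant.

\subsection{Preview: the critical window}\label{sec:preview}

Throughout, $d\ge2$ and $k\ge1$ are fixed, and $\la/\log n$ is bounded away from $0$ and $\infty$.

\begin{theorem}\label{thm:window}
In each of the four models there are sequences $a_n$ and $b_n$, both of the form $\log n+O(\log\log n)$, such that for every $\alpha\in[-\infty,\infty]$,
\begin{align*}
\pr(J=0)&\to\exp(-e^{-\alpha})&&\text{if } m\la-a_n\to\alpha,\\
\pr(G\text{ is connected})&\to\exp(-e^{-\alpha})&&\text{if } m\la-b_n\to\alpha .
\end{align*}
\end{theorem}

This shrinks the window in \cite[Theorem 1.1]{IY} from $\ep\log n$ to its true width, and proves the connectivity conjecture. The next theorem identifies both thresholds with the first-moment threshold.

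\begin{theorem}\label{thm:poisson}
Suppose that $(p,q)\ne(\cR,\cD)$, with $k$ and $d$ arbitrary. Alternatively, suppose that $(p,q)=(\cR,\cD)$ and that $k\le2$, or $d=2$ and $k\ge5$, or $d$ is sufficiently large in terms of $k$. Then
\[
\pr(G\text{ is connected})=\pr(J=0)+o(1)=e^{-\E J}+o(1).
\]
If $\E J\to\beta<\infty$, then $J$ converges in law to a Poisson variable with mean $\beta$, and whp $G$ consists of one large component and $J$ isolated faces.
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item The threshold $\theta_d\la=\log n+(k-2)\log\log n$ was conjectured for $(\cC,\cU)$ in \cite[Remark 1.6]{IY}. By Theorem \ref{thm:mean}, it is correct for $k<d$ and false for $k\ge d$.
\item Two values in the arXiv version of \cite{IY} need correction. The constant $m_k^{\cC,\cD}$ equals $2^d\theta_d$ only for $k=1$. Also, for $k=1$ and $q=\cD$ the threshold contains the term $(1-d)\log\log n$, in agreement with \cite{PY}.
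\item We do not know whether Theorem \ref{thm:poisson} holds in the remaining $(\cR,\cD)$ cases, and we doubt it. For $d=3$ and $k=8$, take a regular tetrahedron of side $2$ with every vertex doubled. Two non-adjacent points, each adjacent to all eight, give a component of two faces. It needs the same empty volume as one of its faces, and has one more free point. If such faces are the minimizers, the two thresholds should differ. We have not proved this.
\end{itemize}
\end{remark}

A few words on the proofs. Large components are handled by discretization, following Penrose \cite{Pen03}. The Gumbel law comes from a change of intensity, and needs no knowledge of the configurations that attain $m$. This matters because, for large $k$, finding them approaches the Blaschke-Lebesgue problem. Theorem \ref{thm:poisson} requires us to show that small components do not occur in clumps. For the Vietoris-Rips complex we use a rigidity property of minimizers. For the \v{C}ech complex we use a lemma on arrangements of half-spaces.

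\section{Main Results}\label{sec:main}

\subsection{Some combinatorial and geometric notions}

A finite set of points is a face of the \v{C}ech complex if the closed balls of radius $r$ about them have a common point. It is a face of the Vietoris-Rips complex if its diameter is at most $2r$. Put
\[
j=0\ \text{ if } q=\cU,\qquad j=1\ \text{ if } q=\cD,\qquad \ell=k+1-j .
\]
Take $r=1$, and write $B=B(0,1)$, $I(S)=\bigcap_{x\in S}B(x,1)$ and $Q(S)=\bigcap_{x\in S}B(x,2)$. A $k$-face $\sg$ is isolated exactly when no further point lies in
\[
D(\sg)=\bigcup_{S\subset\sg,\ |S|=\ell}\bigl(I(S)+B\bigr)\quad(p=\cC),\qquad\quad
D(\sg)=\bigcup_{S\subset\sg,\ |S|=\ell}Q(S)\quad(p=\cR).
\]
From now on ``face'' means $k$-face. In deterministic statements, faces are tuples and may have repeated points. We write $\sg+x$ and $\sg-x$ for adding and deleting a point, and $|\cdot|$ for volume, cardinality or norm.

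The set $A$ of $y\in(\R^d)^k$ for which $(0,y)$ is a face is a convex body. Let $m$ be the minimum of $|D(0,y)|$ over $A$. We call $f(\sg)=|D(\sg)|-m$ the \emph{excess} of $\sg$, and call $\sg$ a \emph{minimizer} if its excess is zero. The Mecke formula gives
\begin{equation}\label{eq:mecke}
\E J=\frac{n\la^ke^{-m\la}}{(k+1)!}\int_Ae^{-\la f(0,y)}\,dy .
\end{equation}

\subsection{Expectation asymptotics}

\begin{theorem}\label{thm:mean}
In the following cases $\E J\asymp n\la^\gamma e^{-m\la}$. Consequently both $a_n$ and $b_n$ equal $\log n+\gamma\log\log n+O(1)$.
\[
\begin{array}{llll}
(p,q)&\text{range}&m&\gamma\\ \hline
(\cC,\cU)&k<d&\theta_d&k-2\\
(\cC,\cU)&k\ge d&\theta_d&k-1\\
(\cC,\cD)&k\ge d+2&\theta_d&k-3\\
(\cC,\cD),(\cR,\cD)&k=1&2^d\theta_d&1-d\\
(\cR,\cU)&k\le d&|Q(\Delta_k)|&-k(k-1)/2\\
(\cR,\cU)&d=2,\ k\ge2&2(\pi-\sqrt3)&k-3\\
(\cR,\cD)&d=2,\ k\ge5&2(\pi-\sqrt3)&k-9
\end{array}
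\]
Here $\Delta_k$ is the vertex set of a regular $k$-simplex of side $2$.
\end{theorem}

We do not evaluate the second-order term in the other cases.

\subsection{Homotopy type of the Vietoris-Rips complex}

Let $V_d$ be the least volume of a convex body of constant width $2$ in $\R^d$. Then $V_2=2(\pi-\sqrt3)$. Finding $V_d$ for $d\ge3$ is the Blaschke-Lebesgue problem; see \cite{Jia} for recent bounds.

\begin{theorem}\label{thm:homotopy}
We have $\lim_{k\to\infty}m_k^{\cR,\cU}=V_d$. For $\ep\in(0,1)$, the probability that the Vietoris-Rips complex on $\cP_n$ is homotopy equivalent to $\T^d$ tends to $0$ if $V_d\la=(1-\ep)\log n$, and to $1$ if $V_d\la=(1+\ep)\log n$.
\end{theorem}

To first order, then, the homotopy type is recovered at the supremum over $k$ of the thresholds for isolated $k$-faces.

\section{Proofs}\label{sec:proofs}

We dilate by $1/r_n$. The radius becomes $1$, the intensity becomes $\la$, and the torus has volume $n/\la$. The positive constants $c,C$ do not depend on $n$ and may change from line to line.

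\subsection{Preliminaries}

Let $\mu(u)=|\{y\in A:f(0,y)\le u\}|$. By \eqref{eq:mecke},
\begin{equation}\label{eq:laplace}
\mu(u)\asymp u^a\log^b(1/u)\ \text{ as } u\to0\quad\Longrightarrow\quad \E J\asymp n\la^{k-a}(\log\la)^be^{-m\la}.
\end{equation}
The convex pieces of $D(\sg)$ depend on $\sg$ continuously and semialgebraically. By the \L{}ojasiewicz inequality they do so H\"older continuously. Since $A$ is a convex body, $\mu(u)\ge u^C$ for small $u$. Thus
\begin{equation}\label{eq:rough}
n\la^{-C}e^{-m\la}\le\E J\le n\la^Ce^{-m\la}.
\end{equation}

Consider tuples of Poisson points of fixed size and bounded diameter, each of which determines a bounded set of volume at least $v$. For fixed $M$, the Mecke formula gives
\begin{equation}\label{eq:basic}
\E\,\#\{\text{tuples whose set contains at most $M$ points}\}\le n\la^Ce^{-v\la}.
\end{equation}
Call a class of configurations \emph{negligible} if its expected number is $o(\E J)$. Put $t=K\log\la/\la$. We take $K$ so large that the tuples in \eqref{eq:basic} are negligible when $v\ge m+ct$, for each of the finitely many $c$ and $M$ used below.

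Except when $k=1$ and $q=\cD$, we have
\begin{equation}\label{eq:less}
m<2^d\theta_d.
\end{equation}
Indeed, adding a point to a face can only shrink $D$. For a unit vector $e$, the closed set $D(\sg)$ is a proper subset of $B(0,2)$ if $\sg=(-e,e)$ and $j=0$, or if $\sg=(-e,0,e)$ and $j=1$.

\subsection{The large component}\label{sec:giant}

In this subsection assume that $\liminf m\la/\log n\ge1$. Tile the torus by congruent cubes (\emph{cells}) of diameter between $\eta/2$ and $\eta$. A cell is \emph{dense} if it contains at least $k+1$ points. Given $\delta$ and $L$, for all sufficiently small fixed $\eta$ the following holds whp.
\begin{itemize}
\item[($\Omega$)] Every Boolean combination of at most $L$ convex sets that has diameter at most $L$ and volume at least $m+\delta$ contains a dense cell.
\end{itemize}
To see this, note that the cells inside such a set have total volume at least $m+\delta-O(\eta)\ge m+\delta/2$. There are $O(n)$ possible unions of these cells. Each has no dense cell with probability at most $\la^Ce^{-(m+\delta/2)\la}$.

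\begin{lemma}\label{lem:giant}
If \eqref{eq:less} holds, then whp all faces contained in dense cells lie in one component of $G$. We call it the giant.
\end{lemma}

\begin{proof}
Join the centres of two dense cells if they are within $\rho=2-\eta$. The two cells then lie in a unit ball, so their points span a simplex, and all its faces are in one component of $G$. It suffices to show that the centres form a single cluster. Choose $\delta$ and $\eta$ with $\theta_d\rho^d>m+\delta$, and let $L_0$ be a large constant.

No cluster has diameter at most $L_0$. Otherwise the open half-balls of radius $\rho$ above its highest point and below its lowest point contain no centre, contrary to ($\Omega$).

Every ball of radius $2$ contains a centre. So if there are several clusters, two of them contain points $a,a'$ with $|a-a'|\le4$. For $5\le s\le L_0/2-4$, the sphere of radius $s$ about $a$ meets the closed $\rho/2$-neighbourhoods of both clusters. These neighbourhoods are disjoint for different clusters, and the sphere is connected. Hence it has a point at distance more than $\rho/2$ from all centres. Varying $s$ gives of order $L_0$ disjoint balls of radius $\rho/2$ without centres. This contradicts ($\Omega$) for large $L_0$.
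\end{proof}

Fix a large constant $M$. Call $\sg$ \emph{sparse} if $D(\sg)$ contains at most $M$ points. Since $D(\sg)\subset B(x,4)$ for every $x\in\sg$, \eqref{eq:basic} shows that for each fixed $L$,
\begin{equation}\label{eq:two}
\E\,\#\{\text{pairs of vertices of sparse faces at a distance in }(8,L]\}\le n\la^Ce^{-2m\la}.
\end{equation}
This bound holds without the assumption on $\la$. Call a face \emph{stranded} if all faces of its component are sparse and their union has diameter at most $8$. Isolated faces are stranded.

\begin{lemma}\label{lem:stranded}
If $p=\cR$ and \eqref{eq:less} holds, then whp the faces outside the giant are exactly the stranded ones.
\end{lemma}

\begin{proof}
Suppose that $\sg$ is not sparse. If $M$ is large enough in terms of $\eta$, some $Q(S)\subset D(\sg)$ contains $k+1$ points of one cell. Together with $S$ they form a clique, so $\sg$ lies in the giant. Hence every other component has only sparse faces. Its vertices are connected by steps of length at most $2$, so by \eqref{eq:two} whp it has diameter at most $8$. The giant has unbounded diameter.
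\end{proof}

\subsection{Proofs of the results in Section \ref{sec:preview}}

Let \emph{special} mean either isolated or stranded. Mark the vertices of all special faces. A marked point is a \emph{leader} if its first coordinate is the least among the marked points within distance $9$ of it. This property depends only on the points within a bounded distance. So leaders have an intensity $\nu(\la)$ that does not depend on $n$, and their number $Y$ has mean $n\nu(\la)/\la$. Distinct leaders belong to distinct components of $G$.

\begin{lemma}\label{lem:leader}\leavevmode
\begin{enumerate}
\item[(i)] $\la^{-C}e^{-m\la}\le\nu(\la)\le\la^Ce^{-m\la}$.
\item[(ii)] $\nu(\la+s)/\nu(\la)\to e^{-ms}$ as $\la\to\infty$, uniformly for bounded $s$.
\item[(iii)] If $\E Y\to\infty$, then $Y\to\infty$ in probability. If $\E Y\to\beta<\infty$, then $Y$ is asymptotically Poisson with mean $\beta$, and whp $Y=0$ only if there is no special face.
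\end{enumerate}
\end{lemma}

\begin{proof}
(i) The upper bound follows from \eqref{eq:basic}. Let $Y'$ count the isolated faces with a vertex in a fixed cube. By \eqref{eq:rough} and \eqref{eq:basic}, $\E Y'\ge\la^{-C}e^{-m\la}$ and $\E Y'^2\le\la^Ce^{-m\la}$. Hence $\pr(Y'>0)\ge\la^{-C}e^{-m\la}$. A marked point has a leader within distance $8$, unless another marked point is at a distance in $(8,20]$ from it. By \eqref{eq:two}, the exception has probability at most $\la^Ce^{-2m\la}$.

(ii) A fixed cube of diameter $1$ contains at most one leader. So $\nu$ is proportional to the probability of the event $E$ that it contains one. This event depends only on the points in a fixed large ball $B_0$. Let $N$ be their number, and for $\delta>0$ put
\[
E'=E\cap\bigl\{\,\bigl|N/\la-|B_0|+m\bigr|\le\delta\,\bigr\}.
\]
On $E$ there is a sparse face $\sg$ with $D(\sg)\subset B_0$. Apply the Mecke formula to $\sg$. If $f(\sg)\ge\delta/2$, the contribution is at most $\la^Ce^{-(m+\delta/2)\la}$. Otherwise, $E\setminus E'$ requires a deviation of order $\la$ in the independent Poisson number of points in $B_0\setminus D(\sg)$. Therefore $\pr(E\setminus E')\le e^{-(m+c)\la}$, at both intensities $\la$ and $\la+s$. By (i), this is $o(\pr(E))$. On $E'$, the likelihood ratio of the two intensities is
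\[
e^{-s|B_0|}(1+s/\la)^N=\exp\bigl(-ms+O(\delta)+o(1)\bigr).
\]
Now let $\delta\to0$.

(iii) There are at least $cn/\la$ cubes so far apart that their events $E$ are independent. This gives the first claim. If $\E Y$ is bounded, then $m\la\ge\log n-O(\log\log n)$ by (i). Tile the torus by cubes of diameter about $1$, and write $Y$ as a sum of indicators with bounded range of dependence. By \cite[Theorem 1]{AGG}, its total variation distance from a Poisson law of the same mean is at most a constant times $\sum\pr(E_i)\pr(E_{i'})+\sum_{i\ne i'}\pr(E_i\cap E_{i'})$, summed over dependent pairs. By (i) and \eqref{eq:two}, this is at most $n\la^Ce^{-2m\la}=o(1)$. The last claim also follows from \eqref{eq:two}.
\end{proof}

Sections \ref{sec:rips}--\ref{sec:small} prove the following two statements under the hypotheses of Theorem \ref{thm:poisson}.
\begin{itemize}
\item[(A)] Pairs of distinct isolated faces within distance $20$ are negligible.
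\item[(B)] If $\E J$ is bounded, then whp all non-isolated faces lie in one component.
\end{itemize}
If $\E J$ is bounded, then by \eqref{eq:rough} the assumption of Section \ref{sec:giant} holds, and negligible configurations are absent whp.

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Let special mean isolated. Each isolated face contains at most one leader. It contains one if no other isolated face is within distance $20$. So $Y\le J$, and $\E(J-Y)=o(\E J)$ by (A). Pass to subsequences along which $\E J$ converges in $[0,\infty]$, and apply Lemma \ref{lem:leader}(iii) and (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
The function $\nu$ is continuous. By Lemma \ref{lem:leader}(i), there is $\la_n$ with $n\nu(\la_n)=\la_n$ and $m\la_n=\log n+O(\log\log n)$. By (ii), $m\la-m\la_n\to\alpha$ implies $\E Y\to e^{-\alpha}$; for infinite $\alpha$, iterate (ii). By (iii), the probability that there is no special face tends to $\exp(-e^{-\alpha})$.

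For isolated faces this gives $a_n=m\la_n$. In the cases covered by Theorem \ref{thm:poisson}, take $b_n=a_n$. In all other cases $p=\cR$ and \eqref{eq:less} holds, and we take $b_n=m\la_n$ for stranded faces. If $\alpha>-\infty$, Lemma \ref{lem:stranded} applies. If $\alpha=-\infty$, then whp $Y\ge2$, so $G$ is disconnected.
\end{proof}

\subsection{Proofs of (A), (B) and Theorem \ref{thm:mean} for the Vietoris-Rips complex}\label{sec:rips}

The case $k=1$, $j=1$ is left to Section \ref{sec:small}. In this subsection we halve all lengths, keeping $m\la$ unchanged. Faces now have diameter at most $1$, and $Q(S)$ is an intersection of unit balls.

Call $x\in\sg$ \emph{visible} if some point of the unit sphere about $x$ lies on none of the other $k$ spheres and outside exactly $j$ of the other balls. Near that point, $D(\sg)$ coincides with $B(x,1)$. A repeated vertex is not visible. Call the model \emph{rigid} if every vertex of every minimizer is visible.

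\begin{lemma}
In a rigid model, (A) and (B) hold.
\end{lemma}

\begin{proof}
A minimizer $\sg$ is determined by $D(\sg)$, since its vertices are the centres of the spherical pieces of $\partial D(\sg)$. Also, each $D(\sg)$ is the closure of its interior. By compactness, if $|D(\sg)\cup D(\sg')|\le m+u$ with $u$ small, then $\sg$ and $\sg'$ are close to the same minimizer.

Let $x\in\sg$ and $x'\in\sg'$ be corresponding vertices. In a fixed neighbourhood of a point witnessing visibility, the two sets coincide with $B(x,1)$ and $B(x',1)$. Hence
\[
c|x-x'|\le|D(\sg)\triangle D(\sg')|\le2u .
\]
For (A) we may take $u=t$, by \eqref{eq:basic}. Some Poisson point outside $\sg$ is then within $Ct$ of a vertex of $\sg$. The expected number of such pairs is $O(\la t^d\,\E J)=o(\E J)$.

For (B), let $\sg$ and $\sg'=\sg-y+y'$ be adjacent. All faces contained in $\sg+y'$ lie in the same component. We claim that the union of their sets $D$ has volume at least $m+\delta$, for a constant $\delta>0$. Otherwise there is a sequence of such pairs for which the volume tends to $m$. Along it $|y-y'|\to0$, so $\sg+y'$ is eventually a clique. For $x\in\sg-y$, a subsequence of the faces $\sg-x+y'$ then converges to a minimizer with a repeated vertex, which is impossible. Faces outside the giant are sparse, so (B) follows from the claim and \eqref{eq:basic}.
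\end{proof}

\begin{lemma}
The model $(\cR,\cU)$ is rigid if $d\ge3$ or $k=1$. The model $(\cR,\cD)$ is rigid if $k=2$, or if $k\ge2$ and $d$ is large in terms of $k$.
\end{lemma}

\begin{proof}
Let $j=0$. If deleting $x$ changes $Q(\sg)$, then the sphere about $x$ meets the interior of $Q(\sg-x)$, so $x$ is visible. It therefore suffices to show that $m_k<m_{k-1}$. For this it is enough that $\diam Q(S)>1$ for every $k$-tuple $S$ of diameter at most $1$. Adding an endpoint of a diameter of $Q(S)$ then gives a face with smaller volume.

The inequality is clear if $Q(S)$ is a unit ball, as it is for $k=1$. Otherwise let $d\ge3$. The set $\partial Q(S)\setminus S$ is connected and is not contained in a single sphere. So it contains a point $z$ on the spheres about two distinct points $x,x'\in S$. Put $e=(x-z)+(x'-z)$, so that $0<|e|<2$. Let $x''\in S$ and $w=x''-z\ne0$. The inequalities $|x''-x|\le1$ and $|x''-x'|\le1$ give $\ip we\ge|w|^2$. Hence
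\[
\bigl|z+e/|e|-x''\bigr|^2\le1+|w|^2\,(1-2/|e|)<1 .
\]
Thus $z+e/|e|$ is interior to $Q(S)$, and it is at distance $1$ from $z\in Q(S)$. So $\diam Q(S)>1$.

Let $j=1$ and $k=2$. By \eqref{eq:less}, the three vertices of a minimizer are distinct. On the sphere about one vertex, the other two balls cut out different caps. A generic point lying in just one cap shows visibility.

Finally, let $j=1$ and $d\to\infty$. Suppose the smallest ball containing $S$ has radius $R$ and centre $c_S$. Then $Q(S)\subset B(c_S,\sqrt{1-R^2})$. Also, $Q(S)$ contains the product of a small ball of radius $\xi$ in the affine span of $S$ and an orthogonal ball of radius $\sqrt{1-(R+\xi)^2}$. So $(|Q(S)|/\theta_d)^{1/d}\to\sqrt{1-R^2}$ uniformly. By Jung's theorem, $R$ is largest only for the regular simplex of side $1$. Hence, for large $d$, every minimizer is close to a regular $k$-simplex. Its $k+1$ spheres then meet at a point where their normals are linearly independent. Near that point every vertex is visible.
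\end{proof}

\subsubsection*{The exponent for $j=0$ and $k\le d$}
Near the regular simplex of side $1$, the $\binom{k+1}2$ edge lengths are smooth coordinates modulo isometries, and $|Q(\sg)|$ is a $C^1$ function of them. By symmetry, its partial derivatives at the regular simplex are equal. They are negative, because $s\mapsto|Q(s\sg)|^{1/d}$ is concave by Brunn-Minkowski, and is smaller at $s=1$ than at $s=0$.

Gromov \cite{Gro} proved that the volume of an intersection of at most $d+1$ balls does not increase when the distances between the centres increase. So the regular simplex is the only minimizer. Hence $\mu(u)\asymp u^{k(k+1)/2}$, and \eqref{eq:laplace} applies.

\subsubsection*{The plane, with $k\ge3j+2$}
We need a quantitative form of a classical proof of the Blaschke-Lebesgue theorem; cf.\ \cite{Egg}. Let $m_0=(\pi-\sqrt3)/2$, the area of the Reuleaux triangle of width $1$. Let $S$ have diameter at most $1$ and smallest enclosing disc $B(o,R)$. Then $Q(S)\supset S\cup B(o,1-R)$. If $R\le1/2$, then $|Q(S)|\ge\pi/4>m_0$.

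Otherwise $R=1/(2\cos\phi)$ with $0<\phi\le\pi/6$, and three points of $S$ on the circle have $o$ in their convex hull. The three central angles are at most $\pi-2\phi$, and hence at least $4\phi$. As $Q(S)$ is an intersection of unit discs, it contains the cap bounded by the two unit arcs from each of these points tangent to $B(o,1-R)$. Each cap subtends the angle $4\phi$ at $o$, so the caps do not overlap. Therefore
\[
|Q(S)|\ge F(\phi):=3\phi-\tfrac32\tan\phi+(\pi-6\phi)(1-R)^2 .
\]
Here $F(\pi/6)=m_0$, and on $(0,\pi/6]$,
\[
F'(\phi)=-3(2R-1)^2-2(\pi-6\phi)(1-R)\,\frac{dR}{d\phi}<0 .
\]
So $|Q(S)|\ge m_0$. If $|Q(S)|\le m_0+u$ with $u$ small, then $\pi/6-\phi=O(u)$. In that case the three points are within $O(u)$ of the corners of a Reuleaux triangle $T$, and $Q(S)$ is within Hausdorff distance $O(u)$ of $T$.

Taking $j+1$ copies of each corner, and the remaining points at the centre, shows that $m=m_0$. Apply the above to every $\ell$-subset of a face of excess at most $u$. The resulting triangles differ by $O(u)$ in area, so their corners differ by $O(u)$. Hence there is one $T$ with at least $j+1$ vertices within $O(u)$ of each corner. Conversely, every face of this kind has excess $O(u)$. This gives $\mu(u)\asymp u^{3+6j}$, as required for Theorem \ref{thm:mean}.

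Now consider either two distinct isolated faces within distance $20$, or a stranded component with at least two faces. By \eqref{eq:basic}, we may assume that $|D(\sg)\cup D(\sg')|\le m+t$ for any two of these faces. Then one triangle $T$ serves for all of them, with errors at most $Ct$. We may take $T$ from a $t$-net of $O(n\la^{-1}t^{-3})$ triangles.

Call a Poisson point a \emph{corner point} if it is within $Ct$ of a corner of $T$. Call it \emph{deep} if it lies in $T$ at distance more than $2Ct$ from $\partial T$. A deep point is adjacent to all vertices of our faces and to all other deep points. Exchanging non-deep vertices for deep points keeps a face in its component. So one of our faces, say $\sg$, contains all the deep points. In the isolated case both faces do.

We claim that, besides $j+1$ vertices at each corner,
\begin{enumerate}
\item[(a)] $\sg$ has a further non-deep vertex, or
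\item[(b)] there is a further corner point outside $\sg$.
\end{enumerate}
If not, each of our faces contains all the corner points, and these together with the deep points make up $\sg$. Two isolated faces would then coincide. In the other case, $\sg$ has a neighbour $\sg-x+y$, and $x$ must be deep. Then $\sg+y$ is a clique. Deleting a corner point from it gives a face of the component that misses this point, a contradiction.

For fixed $T$, the possible tuples $\sg$ have measure $O(t^{6j+6})$. The set $D(\sg)$ contains no further deep point and at most $M$ points in all, and its non-deep part has area $O(t)$. This has probability at most $(\log\la)^Ce^{-m\la}$. So far the expected count is at most $(\log\la)^C\,\E J$. Alternative (a) contributes a factor $O(t)$, and (b) a factor $O(\la t^2)$. Both are therefore negligible, and (A) and (B) follow.

\subsection{Proofs of (A), (B) and Theorem \ref{thm:mean} for the \v{C}ech complex}\label{sec:cech}

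For a finite set $X$, the \emph{depth} of a point is the number of unit balls centred in $X$ that contain it. Let $W(X)$ be the set of points of depth at least $\ell$. It is the union of the convex sets $I(S)$ with $|S|=\ell$. Two of these meet exactly when $S\cup S'$ spans a simplex. Consequently, faces $\sg,\sg'$ on $X$ lie in the same component of the graph if and only if $I(\sg)$ and $I(\sg')$ lie in the same component of $W(X)$. The set $W(\sg)$ is star-shaped about every point of $I(\sg)$, and $D(\sg)=W(\sg)+B$.

For the rest of this subsection, assume that $j=0$, or that $j=1$ and $k\ge3$. Taking $j+1$ copies of each of two antipodal unit vectors, and the other points at $0$, shows that $m=\theta_d$. Moreover $f(\sg)\asymp\diam W(\sg)$. Put
\[
h_0=d+1+2j .
\]

Suppose $I(S)\ne\emptyset$. Let $B(c_S,R_S)$ be the smallest ball containing $S$, and put $g(S)=1-R_S^2$. It is standard that $R_S^2$ is the largest variance of a probability vector on $S$. An optimal vector $(w_x)$ has mean $c_S$ and is carried by the boundary sphere. We call $w_x$ the \emph{weight} of $x$ in $S$. We use four facts, valid for small $u$.
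\begin{itemize}
\item[(F1)] $I(S)\subset B(c_S,\sqrt{g(S)})$. This follows by averaging $|x-z|^2\le1$ with the weights.
\item[(F2)] The tuples of a given size at least $2$ with $|c_S|\le s$ and $0\le g(S)\le u$ have measure $\asymp us^d$. This holds because $R_S$ is homogeneous and translation invariant.
\item[(F3)] If $w_x\le\omega\le1/2$, then $g(S-x)\le g(S)+4\omega^2$. Indeed, deleting $x$ and renormalizing moves the mean by at most $2\omega$, and lowers the variance by the square of that shift.
\item[(F4)] Given $S-x$, the set of $x$ with $0\le g(S)\le u$ and $w_x\ge\omega$ has measure $O(u/\omega)$. Indeed, $R_S^2$ is convex in $x$, with gradient $2w_x(x-c_S)$ almost everywhere. Its level sets at heights at most $1$ have bounded area, so the coarea formula applies.
\end{itemize}

\begin{lemma}\label{lem:tight}
Let $T$ have $h$ points, where $j<h<h_0$. Let $z_0\in I(T)$ and $s\le1/4$. Suppose that $I(S)\subset B(z_0,s)$ for every $S\subset T$ of size $h-j$. Then $g(S)\le16s^2$ for every such $S$.
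\end{lemma}

\begin{proof}
Take $z_0=0$, and put $\varphi_x(z)=1-|x|^2+2\ip xz$. Then $z\in B(x,1)$ if and only if $\varphi_x(z)\ge|z|^2$. Also $\varphi_x(0)\ge0$ for $x\in T$.

Suppose that $g=g(S)>16s^2$. We have $|c_S|\le s$, and $\varphi_x(c_S)\ge g$ for $x\in S$. So the polyhedron $\Pi=\{z:\varphi_x(z)\ge0\text{ for all }x\in S\}$ contains $0$ and $B(c_S,g/2)$. If it contained a point $z$ with $|z|=2s$, then $z'=(3z+c_S)/4$ would satisfy $s<|z'|\le2s$ and $\varphi_x(z')\ge g/4>|z'|^2$ for $x\in S$. This would put $z'$ in $I(S)\setminus B(0,s)$. Hence $\Pi\subset B(0,2s)$.

A bounded polyhedron needs at least $d+1$ half-spaces. Therefore $j=1$, $|S|=d+1$, and $\Pi$ is a simplex. Write $T=S+a$. Let $v$ be a vertex of $\Pi$ minimizing $\varphi_a$, and let $x_0\in S$ correspond to the opposite facet. Then
\[
\varphi_x(c_S)-\varphi_x(v)\ge g\quad(x\in S-x_0),\qquad \varphi_a(c_S)-\varphi_a(v)\ge|a|g,\qquad |c_S-v|\le3s .
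\]
Put $z=2s(c_S-v)/|c_S-v|$. Then $\varphi_x(z)\ge g/3>|z|^2$ for $x\in S-x_0$. The same holds for $x=a$ if $|a|\ge1/2$. If $|a|<1/2$, then $z\in B(a,1)$ anyway. So $z\in I(T-x_0)$ and $|z|=2s$, a contradiction.
\end{proof}

A finite family of closed half-spaces in $\R^d$ is \emph{generic} if any $d$ normals are independent and no $d+1$ bounding hyperplanes meet. A subfamily with a common point then has a common interior point. Define depth as for balls. Call a subfamily of size $h_0$ \emph{trapped} if it has a common point, and this point lies in a bounded component of $\{\text{depth}\ge h_0-j\}$.

\begin{lemma}\label{lem:flat}
A generic family has at most one trapped subfamily.
\end{lemma}

\begin{proof}
Let $\sg$ be trapped. Let $Z$ be its component and $z$ an interior point of its intersection. Every ray from $z$ must leave at least $j+1$ members of $\sg$. Thus:
\begin{itemize}
\item[$(*)$] for each $v\ne0$, at least $j+1$ inner normals of $\sg$ have positive product with $v$, and at least $j+1$ have negative product.
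\end{itemize}

\emph{Step 1: no point of $Z$ has depth above $h_0$.} Otherwise the same argument, applied to $h_0+1$ half-spaces, gives $j+2$ products of each sign. Choosing $v$ orthogonal to $d-1$ of the normals yields $h_0+1\ge d-1+2(j+2)=h_0+2$, which is false.

\emph{Step 2: a point $z'$ on $d$ of the hyperplanes of $\sg$ lies in $Z$.} It suffices to show that $z'$ lies outside at most $j$ members of $\sg$. Otherwise $z'-z$ has negative product with at least $d+j+1$ normals. This leaves at most $j$ positive products, contrary to $(*)$.

\emph{Step 3: $\sg$ is the only subfamily of size $h_0$ with a common point in $Z$.} If there is another, then as for balls there is one adjacent to $\sg$, say $\sg'=\sg-H+H'$, and it is also trapped. For $j=0$, adjacency contradicts Step 1.

For $j=1$, the intersection $\Pi$ of $\sg-H$ lies in $Z$, so it is a polytope. Each edge direction of $\Pi$ is orthogonal to $d-1$ normals of $\sg-H$. By $(*)$, the other four normals of $\sg$ give two products of each sign, and the same is true for $\sg'$. So the normals of $H$ and $H'$ have the same sign along every edge, and are maximized at the same vertex of $\Pi$. Both half-spaces meet $\Pi$, so both contain this vertex. This contradicts Step 1.

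\emph{Step 4.} Let $\sg'\ne\sg$ be trapped. By Step 3, its component $Z'$ is different from $Z$. By Step 2, $\sg$ and $\sg'$ share fewer than $d$ members. Choose a point $z'$ on $d$ hyperplanes of $\sg'$, including all the shared ones. Then $z'$ lies in at least $h_0-j$ members of $\sg'$, and $z'\in Z'$. By Step 3 for $\sg'$, it lies in no member of $\sg\setminus\sg'$. Hence $z'-z$ has negative product with every normal of $\sg$, contrary to $(*)$.
\end{proof}

We use the following consequence of the theorem of Comte, Lion and Rolin \cite{CLR} on volumes of subanalytic families.
\begin{itemize}
\item[(CLR)] As $s\downarrow0$, the volume of a bounded semialgebraic family of sets indexed by $s$ either vanishes identically or is asymptotic to $cs^a\log^b(1/s)$. Here $a$ is rational and $b\ge0$ is an integer.
\end{itemize}
Let $v(s)$ be the measure of the set of faces $\sg$ with $W(\sg)\subset B(0,s)$. It is positive, and (CLR) applies to it. Since $f\asymp\diam W$, we have $\mu(s)\asymp s^{-d}v(s)$. Thus
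\begin{equation}\label{eq:vJ}
\E J\asymp n\la^{k+d}\,v(1/\la)\,e^{-\theta_d\la}.
\end{equation}

Call $x$ \emph{deep} if $|x|\le1-3s$. The \emph{shell} is the set $\{1-3s<|x|\le1+s\}$, which has volume $O(s)$. Two distinct faces $\sg,\sg'$ form an \emph{$s$-pair} if
\begin{itemize}
\item $\sg\triangle\sg'$ lies in the shell, and
\item the components of $W(\sg\cup\sg')$ containing $I(\sg)$ and $I(\sg')$ lie in $B(0,s)$.
\end{itemize}
Let $v_e(s)$ be the measure, in $(\R^d)^{k+1+e}$, of the set of $s$-pairs with $|\sg'\setminus\sg|=e$. This is a semialgebraic family.

\begin{lemma}\label{lem:pairs}
If $k+1\ge h_0$, then $v(s)\asymp s^{h_0}$. If $j=0$ and $k<d$, then $v(s)\asymp s^{d+2}$. In all cases there is $\kappa>0$ such that $v_e(s)=O(s^{e+\kappa}v(s))$ for $1\le e\le k+1$.
\end{lemma}

\begin{proof}
\emph{The case $k+1\ge h_0$.} Suppose $W(\sg)\subset B(0,s)$. Let $T$ be the set of shell vertices of $\sg$, and let $h=|T|$. The balls about the deep vertices contain $B(0,3s)$. By star-shapedness, $W(\sg)$ is therefore the set covered by at least $h-j$ of the balls about $T$, and $h>j$. For given $h$, these faces have measure $O(s^h)$.

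If $h<h_0$, Lemma \ref{lem:tight} gives $g(S)\le64s^2$ for all $S\subset T$ of size $h-j$. For $j=0$, the measure is then $O(s^{d+2})$ by (F2). For $j=1$, let $x$ have the largest weight in $T$. Applying (F2) to $T-x$ and (F4) to $x$ gives $O(s^{d+4})$. So the faces with $h\ne h_0$ have measure $O(s^{h_0+1})$.

By Gale's lemma \cite{Gale}, there are $h_0$ unit vectors such that every open hemisphere contains at least $j+1$ of them. This property survives small perturbations. Take $h_0$ vertices near these directions, with norms in $(1-cs,1)$, and take the other vertices in $B(0,1/2)$. If $c$ is small, every point of norm $s$ lies outside $j+1$ of the balls. Thus $v(s)\asymp s^{h_0}$.

Next consider $s$-pairs. Those with $h\ne h_0$ have measure $O(s^{h_0+1+e})$. For $h=h_0$, write each of the $h_0+e$ shell points as $(1-s\beta)u$, with $|u|=1$ and $-1\le\beta<3$. In the coordinate $\zeta=z/s$, its unit ball converges on compact sets to the half-space $\{\ip u\zeta\ge-\beta\}$. For almost every choice of the parameters $(u,\beta)$, these half-spaces are generic.

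Fix such a choice, and suppose that it gives an $s$-pair along a sequence $s\to0$. Then the half-spaces of $\sg$ have a common point. If they were not trapped, a path would lead from the interior of their intersection to $|\zeta|=2$, through points interior to at least $h_0-j$ half-spaces. For small $s$ this path would lie in $W(\sg\cup\sg')$, which is impossible. So $\sg$ is trapped, and likewise $\sg'$. This contradicts Lemma \ref{lem:flat}.

By dominated convergence, $v_e(s)=o(s^{h_0+e})$. Since $b\ge0$ in (CLR), this improves to $O(s^{h_0+e+\kappa})$.

\emph{The case $k+1<h_0$.} If $W(\sg)\subset B(0,s)$, Lemma \ref{lem:tight} gives $g(S)\le64s^2$ for every $\ell$-subset $S$ of $\sg$. For $j=0$, this together with (F1) and (F2) gives $v(s)\asymp s^{d+2}$.

Let $a\ge d$ be the exponent of $v$ in (CLR). Put $\kappa=1/(4a)$ and $\omega=s^{1-\kappa}$. Given an $s$-pair, fix $y\in\sg'\setminus\sg$. Suppose first that $y$ has weight at least $\omega$ in some $\ell$-subset of $\sg'$. Given the other points, (F4) confines $y$ to a set of measure $O(s^2/\omega)$. These pairs therefore have measure $O(v(s)\,s^{e-1}s^{1+\kappa})$.

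Otherwise, (F3) and (F1) give $I(S-y)\subset B(0,C\omega)$ for every $\ell$-subset $S\ni y$ of $\sg'$. Replacing $y$ by any point of $B(0,1/2)$ then gives a face counted by $v(C\omega)$. So the possible tuples $\sg'-y$ have measure $O(v(C\omega))=O(s^{-1/2}v(s))$. The remaining $e+1$ points lie in the shell. These pairs therefore have measure $O(s^{e+1/2}v(s))$.
\end{proof}

Lemma \ref{lem:pairs} and \eqref{eq:vJ} give the first three lines of Theorem \ref{thm:mean}.

\subsubsection*{Proofs of (A) and (B)}
Write $\cP$ for the dilated process. For (B), let $Z$ be a component of $W(\cP)$ that does not correspond to the giant. No unit ball centred in $Z$ contains a dense cell. If $Z$ had two points at distance $1$, the union of the balls of radius $1-\eta$ about them would contradict ($\Omega$). So whp $\diam Z\le1$ for all such $Z$.

Almost surely no point lies on $d+1$ of the unit spheres. So a boundary point of $Z$ has depth at most $\ell+d$. Suppose that $\diam Z>t/2$. Round the endpoints of a diameter to a grid of mesh about $1/\la$. The two balls of radius $1-d/\la$ about the grid points contain at most $2(\ell+d)$ points, and their union has volume at least $\theta_d+ct$. The expected number of such pairs of grid points is at most $n\la^Ce^{-(\theta_d+ct)\la}$, which is negligible. So we may assume that $\diam Z\le t/2$.

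For (A), \eqref{eq:basic} similarly allows us to assume that $W(\sg)\cup W(\sg')$ has diameter at most $t/2$. For isolated faces, $W(\sg)$ and $W(\sg')$ are components of $W(\cP)$.

In both situations the relevant components lie in $B(o,t)$, where $o$ belongs to a fixed grid of $O(n\la^{-1}t^{-d})$ points. Take $o$ as the origin and $s=t$. We claim that there is a $t$-pair whose faces contain all the deep points of $\cP$. In (A), the two isolated faces form such a pair. In (B), suppose that $Z$ carries at least two faces. There are at most $\ell-1\le k$ deep points. If all points of $Z$ have depth at most $k+1$, any two of its faces will do. Otherwise take a point of $Z$ of depth at least $k+2$. Among the centres of the balls covering it, choose two different $(k+1)$-subsets containing all the deep points.

Given the $t$-pair, the rest of the process has no point in $B(0,1-3t)$. By considering a boundary point of the component, we see that it also has at most $\ell+d$ points in $B(z,1-d/\la)$, for one of $O((\la t)^d)$ grid points $z\in B(0,2t)$. This ball contains $B(0,1-3t)$ and exceeds it by volume $O(t)$. So the probability of these events is at most $(\log\la)^Ce^{-\theta_d\la}$. By Lemma \ref{lem:pairs}, \eqref{eq:vJ} and (CLR), the expected number of configurations is at most
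\[
\sum_{e=1}^{k+1}\frac n{\la t^d}\,\la^{k+1+e}v_e(t)\,(\log\la)^Ce^{-\theta_d\la}\le t^\kappa(\log\la)^C\,\E J=o(\E J).
\]
This proves (A) and (B). \qed

\subsection{The two remaining cases of down-connectivity}\label{sec:small}

\subsubsection*{The case $k=1$, for both complexes}
Here $D(x,y)=B(x,2)\cup B(y,2)$. So $m=2^d\theta_d$, $f\asymp|x-y|$ and $\mu(u)\asymp u^d$. This completes the proof of Theorem \ref{thm:mean}. Vertices of distinct isolated edges are more than $2$ apart, so (A) follows from \eqref{eq:basic}.

The components of $G$ correspond to the clusters of the geometric graph with at least two points. Fix a small $\delta_0$ and a large $L_0$. Suppose a cluster has diameter $|x-y|\in[\delta_0,L_0]$. The open half-balls of radius $2$ beyond $x$ and $y$ are empty. So is the open half-ball beyond an extreme point of the cluster in a direction orthogonal to $x-y$, and this adds volume at least $c\delta_0$ in the slab between them. Hence ($\Omega$) excludes such clusters.

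It also excludes two clusters of diameter below $\delta_0$ within distance $20$ of each other. So every ball of radius $10$ meets a cluster of diameter above $L_0$. The argument with spheres in Lemma \ref{lem:giant}, with $\rho=2$, shows that there is only one such cluster.

Finally, take a cluster with at least three points and diameter $s=|x-y|<\delta_0$. It has a third point in $B(x,s)$. It leaves empty the set $D(x,y)\setminus B(x,s)$, whose volume is at least $m+cs$. The expected number of these clusters is at most
\[
Cn\la^2e^{-m\la}\int_0^{\delta_0}s^{2d-1}e^{-c\la s}\,ds=O(\la^{1-d}\,\E J).
\]
This proves (B). \qed

\subsubsection*{The \v{C}ech complex with $k=2$}
Write $L_{xy}=I(\{x,y\})$. By \eqref{eq:less}, a minimizer has three distinct vertices. Hence, for each vertex $x$, one of the two lenses $L_{xy}$ has interior points, and $x$ is interior to $D$.

We claim that two distinct isolated faces satisfy $|D(\sg)\cup D(\sg')|\ge m+\delta$, for a constant $\delta>0$. This gives (A). If the claim fails, a sequence of such pairs converges to minimizers with $D(\sg)=D(\sg')$. Every vertex of $\sg'$ is then interior to $D(\sg)$. Since $W(\sg)$ is star-shaped, each such vertex is at distance less than $1$ from $W(\sg)$. This persists near the limit, contradicting isolation.

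For (B), let $\sg=\{a,b,y\}$ and $\sg'=\{a,b,y'\}$ be adjacent. Let $Z$ be the union of the sets $W(\tau)$ over all faces $\tau$ on these four points. It suffices to show that $|Z+B|\ge m+\delta$. For then ($\Omega$) gives a dense cell in a unit ball centred in $Z$, so $\sg$ lies in the giant.

Otherwise, pass to a limit in which $\sg$ and $\sg'$ are minimizers with the same set $D$. The limit has the following property.
\begin{itemize}
\item[$(\dagger)$] If $I(\{a,y,y'\})$ or $I(\{b,y,y'\})$ has interior points, then $L_{yy'}+B\subset D$.
\end{itemize}
If $y=y'$, then $(\dagger)$ puts a ball of radius $2$ inside $D$, contrary to \eqref{eq:less}. So the four points are distinct. Also $W(\sg)\not\subset L_{ab}$, since otherwise $L_{ay}=L_{by}$, which forces $a=b$.

The sets $W(\sg)$ and $W(\sg')$ have the same convex hull. So there is a set of unit vectors $u$, of positive measure, for which $\ip u\cdot$ has the same unique maximizer $z\notin L_{ab}$ on both. Choose such a $u$ for which no point $x+u$, with $x$ one of the four points, lies on the unit sphere about another of them.

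We have $z\in B(y,1)\cap B(y',1)$ and, say, $z\in B(a,1)$. Thus $z$ maximizes $\ip u\cdot$ on $L_{ay}$ and on $L_{ay'}$. Neither lens is a single point, since that point would lie in $L_{ab}$. Writing $n_x=z-x$, we get
\[
u=\alpha n_a+\beta n_y=\alpha'n_a+\beta'n_{y'}.
\]
The coefficients are non-negative, and vanish for spheres not passing through $z$.

Suppose some coefficient vanishes. Then $z=x+u$ for one $x\in\{a,y,y'\}$, and $z$ is interior to the other two balls. Maximality on both lenses forces $x=a$. Suppose instead that no coefficient vanishes. Then $n_a,u,n_y,n_{y'}$ lie in one plane and span an angle less than $\pi$, with $u$ strictly between $n_a$ and each of $n_y,n_{y'}$.

In both cases $I(\{a,y,y'\})$ has interior points, and $z$ does not maximize $\ip u\cdot$ on $L_{yy'}$. By $(\dagger)$, this contradicts the maximality of $z$. \qed

\subsection{Proof of Theorem \ref{thm:homotopy}}

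We use two classical facts \cite{Egg}. A set has diameter at most $2$ if and only if it lies in a body of constant width $2$. Every such body $K$ equals $Q(\partial K)$. In particular, $m_k^{\cR,\cU}\ge V_d$.

\emph{Above the threshold.} We realize the complex as the nerve of a convex cover in a function space, an idea used with injective metric spaces in \cite{LMO}. Let $\mathcal W$ be the space of bodies of constant width $2$, modulo the period lattice, with the Hausdorff metric. Before taking the quotient, these bodies form a convex set of support functions. Centring each body at its Steiner point identifies $\mathcal W$ with the product of the torus and a convex set. So $\mathcal W$ is homotopy equivalent to $\T^d$.

Choose $\xi\in(0,1)$ such that no two Poisson points have distance in $(2,2+2\xi)$. For each Poisson point $x$, put
\[
U_x=\{K\in\mathcal W:\operatorname{dist}(x,K)<\xi\}.
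\]
These sets are open. A family of them has a common element exactly when the corresponding points span a Vietoris-Rips simplex. The intersection is then homeomorphic to a convex set, because $\operatorname{dist}(x,K)$ is convex under Minkowski combinations. By ($\Omega$), with $V_d/(1+\ep)$ in place of $m$, whp the sets $U_x$ cover $\mathcal W$. The nerve theorem for open covers of paracompact spaces \cite[Corollary 4G.3]{Hat} gives the homotopy equivalence.

\emph{Below the threshold.} Let $K_0$ attain $V_d$, and fix $\delta>0$. For small $\xi$, the body $K=(1-\xi)K_0+\xi B$ has constant width $2$ and volume less than $V_d+\delta$. It has a unique normal at every boundary point. So each $x\in\partial K$ has exactly one point $x^*\in K$ at distance $2$.

Choose $k>d$ and distinct points $x_0,\dots,x_k\in\partial K$, no two at distance $2$, with $|Q(x_0,\dots,x_k)|<V_d+2\delta$. Since $m_k^{\cR,\cU}$ is non-increasing in $k$, this already proves that it tends to $V_d$. Move each $x_i^*$ slightly away from $x_i$. Among the $2k+2$ points, the pairs $(x_i,x_i^*)$ now have distance more than $2$, and all other pairs have distance less than $2$. So they span the boundary of a cross-polytope, the standard Vietoris-Rips cycle (see \cite{Kah}).

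Place small balls around these points. With probability at least $ce^{-(V_d+3\delta)\la}$, each ball contains exactly one Poisson point, and the face $\sg$ near $(x_0,\dots,x_k)$ has no further point in $Q(\sg)$. The cross-polytope is then a $k$-cycle modulo $2$ containing a face that lies in no $(k+1)$-face. It is therefore not a boundary.

There are at least $cn/\la$ independent locations for this event. If $V_d\la=(1-\ep)\log n$ and $\delta$ is small, whp it occurs at one of them. The complex then has non-zero homology in degree $k>d$, so it is not homotopy equivalent to $\T^d$. \qed

\begin{thebibliography}{99}
\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon. Two moments suffice for Poisson approximations: the Chen-Stein method. \emph{Ann. Probab.} 17 (1989), 9--25.
\bibitem{Bob} O. Bobrowski. Homological connectivity in random \v{C}ech complexes. \emph{Probab. Theory Related Fields} 183 (2022). arXiv:1906.04861.
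\bibitem{BSY} O. Bobrowski, M. Schulte and D. Yogeshwaran. Poisson process approximation under stabilization and Palm coupling. \emph{Ann. H. Lebesgue} 5 (2022).
\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin. Nature log-analytique du volume des sous-analytiques. \emph{Illinois J. Math.} 44 (2000), 884--888.
\bibitem{Egg} H. G. Eggleston. \emph{Convexity}. Cambridge University Press, 1958.
\bibitem{Gale} D. Gale. Neighboring vertices on a convex polyhedron. In \emph{Linear Inequalities and Related Systems}, Princeton University Press, 1956, 255--263.
\bibitem{Gro} M. Gromov. Monotonicity of the volume of intersection of balls. In \emph{Geometrical Aspects of Functional Analysis}, Lecture Notes in Math. 1267, Springer, 1987, 1--4.
\bibitem{Hat} A. Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.
\bibitem{IY} S. K. Iyer and D. Yogeshwaran. Thresholds for vanishing of `isolated' faces in random \v{C}ech and Vietoris-Rips complexes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020). arXiv:1802.08224.
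\bibitem{Jia} Y. Jiang. A 0.41275 lower bound for the three-dimensional Blaschke-Lebesgue problem. arXiv:2610.13964.
\bibitem{Kah} M. Kahle. Random geometric complexes. \emph{Discrete Comput. Geom.} 45 (2011), 553--573.
\bibitem{LMO} S. Lim, F. M\'emoli and O. B. Okutan. Vietoris-Rips persistent homology, injective metric spaces, and the filling radius. \emph{Algebr. Geom. Topol.} 24 (2024).
\bibitem{MS} T. M\"uller and M. Stehl\'ik. On the contractibility of random Vietoris-Rips complexes. arXiv:2103.05120.
\bibitem{Pen97} M. D. Penrose. The longest edge of the random minimal spanning tree. \emph{Ann. Appl. Probab.} 7 (1997), 340--361.
\bibitem{Pen03} M. D. Penrose. \emph{Random Geometric Graphs}. Oxford University Press, 2003.
\bibitem{PY} M. D. Penrose and X. Yang. On $k$-clusters of high-intensity random geometric graphs. arXiv:2209.14758.
\bibitem{RB} Y. Reani and O. Bobrowski. Morse theory for the $k$-NN distance function. arXiv:2403.12792.
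\end{thebibliography}

\end{document}
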